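\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{thm:equality}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{M^{\ast}}
\newcommand{\mst}{\widetilde{M}^{\ast}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{A short proof of the mean width formula for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L. Rotem's theorem that the mean width of a
log-concave function, as defined by B. Klartag and V. Milman, is a Gaussian
average of its support function. The argument treats all log-concave functions
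at once, with no truncation and no use of the Pr\'ekopa--Leindler inequality.
Its only lemma follows from measuring an interval, and also yields the
functional Urysohn inequality.
\end{abstract}

\maketitle

\section{Introduction and definitions}

The mean width of a convex body $K$ can be computed in two ways. One may
average the support function of $K$ over the sphere, or one may add a small
multiple of $K$ to the Euclidean ball and differentiate the volume. Both
recipes make sense for log-concave functions, and this note is about why they
still give the same answer.

By a \emph{log-concave function} we mean a function $f=e^{-\varphi}$, where
$\varphi:\R^{n}\to(-\infty,\infty]$ is convex, lower semi-continuous and finite
at one point at least. We do not assume that $f$ is bounded or integrable.
Minkowski addition and dilation are replaced by the \emph{Asplund product} and
the \emph{homothety},
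\[
(f\star g)(x)=\sup_{z\in\R^{n}}f(x-z)g(z),\qquad
(\lambda\cdot f)(x)=f(x/\lambda)^{\lambda}\quad(\lambda>0).
\]
Volume becomes the Lebesgue integral, and the ball becomes the Gaussian
$G(x)=e^{-|x|^{2}/2}$, for which $\int G=(2\pi)^{n/2}$. The second recipe then
gives the definition of B. Klartag and V. Milman \cite{KM}:

\begin{defn}\label{def:variation}
For a log-concave function $f$ on $\R^{n}$, set
\[
\mst(f)=\frac{2}{n}\lim_{\eps\to0^{+}}
\frac{\int G\star(\eps\cdot f)-\int G}{\eps\int G}.
\]
\end{defn}

For the first recipe we need the \emph{support function} of $f$, which is the
Legendre transform of $\varphi$:
\[
h_{f}(y)=\sup_{z\in\R^{n}}\left(\ip{y}{z}-\varphi(z)\right).
\]
Writing $d\gamma_{n}=(2\pi)^{-n/2}G\,dx$ for the standard Gaussian measure, we
arrive at the definition of L. Rotem \cite{R1}:

\begin{defn}\label{def:average}
For a log-concave function $f$ on $\R^{n}$, set
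\[
\ms(f)=\frac{2}{n}\int h_{f}\,d\gamma_{n}.
\]
\end{defn}

Our goal is a new proof of the main theorem of \cite{R1}:

\begin{thm}\label{thm:equality}
Let $f$ be any log-concave function on $\R^{n}$. Then the limit defining
$\mst(f)$ exists in $(-\infty,\infty]$, and $\mst(f)=\ms(f)$.
\end{thm}

The difficulty lies in differentiating under the integral sign. The obvious
majorant of $G\star(\eps\cdot f)$ is $Ge^{\eps h_{f}}$, and it may have infinite
integral for every $\eps>0$ even though $\ms(f)<\infty$. This happens, for
example, when $h_{f}(y)=|y|^{4}$. The proof in \cite{R1} therefore starts with
bounded, compactly supported functions. It then deals separately with functions
for which $h_{f}$ takes the value $\infty$, and reaches the remaining ones by
approximation. The last step relies on convergence theorems for Legendre
transforms and for log-concave integrals, and on the concavity of
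$\eps\mapsto\log\int G\star(\eps\cdot f)$, which comes from the
Pr\'ekopa--Leindler inequality. The formula was later extended to functions
other than $G$, by A. Colesanti and I. Fragal\`a \cite{CF} under regularity
assumptions, and by Rotem \cite{R2,R3} without them. The proofs in \cite{R2,R3}
retain the approximation step, and use in addition a co-area formula and the
first variation of the Legendre transform.

We avoid all of this by trapping the difference quotient, for each fixed $\eps$,
between two explicit quantities with the same limit. The lower bound is just
$e^{t}\ge1+t$. The upper bound comes from Lemma \ref{lem:key} below, which we
prove from scratch in a few lines.

The inequality in that lemma is known. It is a form of the functional Urysohn
inequality, which was derived from the Pr\'ekopa--Leindler inequality in
\cite{KM} and from the functional Santal\'o inequality in \cite{R1}. It is also
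a case of the dual form, due to S. Bobkov and F. G\"otze \cite{BG}, of
M. Talagrand's transportation inequality \cite{Ta}. When $f$ is the indicator of
a convex body, our upper bound is the bound on the Wills functional found by
B. Tsirelson \cite{Ts} and P. McMullen \cite{Mc}; see also R. Vitale \cite{Vi}.
For lower bounds and limits of the kind we use, again for convex bodies, see
\cite{FMP,PZ}. The scheme of using level sets on the line and then induction is
borrowed from a standard proof of the Pr\'ekopa--Leindler inequality (see
\cite{Ga}), and the induction step is the tensorization argument of B. Maurey
\cite{Ma}. Our contribution is the direct one-dimensional computation, which we
have not seen elsewhere, and the observation that it is all that Theorem
\ref{thm:equality} requires.

Section \ref{sec:equivalence} contains the entire proof, and uses none of the
results cited above. In Section \ref{sec:urysohn} we read off the Urysohn
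inequality as a by-product.

\section{Equivalence of the definitions}\label{sec:equivalence}

A convex function $h:\R^{n}\to(-\infty,\infty]$ lies above some affine function,
so $\int h\,d\gamma_{n}$ is well defined in $(-\infty,\infty]$. If this integral
is finite then $h$ is finite almost everywhere, and hence everywhere by
convexity. We write $|K|$ for the Lebesgue measure of a set $K\subseteq\R$, and
put $A=\sqrt{2\pi/e}$.

\begin{lem}\label{lem:key}
Let $g:\R^{n}\to[0,\infty]$ be a Borel function and let
$h:\R^{n}\to(-\infty,\infty]$ be convex. Suppose that
\begin{equation}\label{eq:hyp}
g(x)\le e^{h(y)-\ip{x}{y}}\qquad\text{for all }x,y\in\R^{n}.
\end{equation}
Then
\[
\int g\le A^{n}\exp\left(\int h\,d\gamma_{n}\right).
\]
\end{lem}

\begin{proof}
We may assume that $a=\int h\,d\gamma_{n}$ is finite, so that $h$ is finite.

Let $n=1$. Replacing $g$ by $e^{-h(0)}g$ and $h$ by $h-h(0)$, we may assume that
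$h(0)=0$. Then $g\le1$ by \eqref{eq:hyp}, and $h(r)+h(-r)\ge0$ by convexity. For
$r>0$ let $K_{r}=\{x:\ g(x)\ge e^{-r^{2}/2}\}$. Taking $y=\pm r$ in
\eqref{eq:hyp}, we see that every $x\in K_{r}$ satisfies
\[
-h(-r)-\frac{r^{2}}{2}\le rx\le h(r)+\frac{r^{2}}{2}.
\]
Hence $r|K_{r}|\le h(r)+h(-r)+r^{2}$. In the formula
$\int g=\int_{0}^{1}|\{g\ge u\}|\,du$ we substitute $u=e^{-r^{2}/2}$, and obtain
\[
\int g=\int_{0}^{\infty}r|K_{r}|e^{-r^{2}/2}dr
\le\int_{-\infty}^{\infty}\left(h(r)+\frac{r^{2}}{2}\right)e^{-r^{2}/2}dr
=\sqrt{2\pi}\left(a+\frac{1}{2}\right).
\]
Since $a+\frac{1}{2}\le e^{a-1/2}$, this is at most $Ae^{a}$.

For $n>1$ we use induction. Write $\R^{n}=\R^{n-1}\times\R$ and define
\[
\bar{g}(t)=\int_{\R^{n-1}}g(x,t)\,dx,\qquad
\bar{h}(s)=\int_{\R^{n-1}}h(y,s)\,d\gamma_{n-1}(y).
\]
Then $\bar{g}$ is Borel and $\bar{h}$ is convex. For fixed $s$ and $t$, the
functions $e^{st}g(\cdot,t)$ and $h(\cdot,s)$ satisfy \eqref{eq:hyp} on
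$\R^{n-1}$, and therefore
\[
e^{st}\bar{g}(t)\le A^{n-1}e^{\bar{h}(s)}.
\]
This says that $A^{1-n}\bar{g}$ and $\bar{h}$ satisfy \eqref{eq:hyp} on $\R$. By
the case $n=1$ and Fubini's theorem,
$\int g=\int\bar{g}\le A^{n}\exp\left(\int\bar{h}\,d\gamma_{1}\right)=A^{n}e^{a}$.
\end{proof}

With the lemma in hand we return to the theorem:

\begin{mainagain}
Let $f$ be any log-concave function on $\R^{n}$. Then the limit defining
$\mst(f)$ exists in $(-\infty,\infty]$, and $\mst(f)=\ms(f)$.
\end{mainagain}

\begin{proof}
Put $I=\int h_{f}\,d\gamma_{n}$ and $g_{\eps}=G\star(\eps\cdot f)$. As in
\cite{R1}, we expand the square to get
\[
g_{\eps}(x)=\sup_{z}\exp\left(-\frac{|x-\eps z|^{2}}{2}-\eps\varphi(z)\right)
=G(x)e^{\eps H_{\eps}(x)},
\]
where
\[
H_{\eps}(x)=\sup_{z}\left(\ip{x}{z}-\varphi(z)-\frac{\eps|z|^{2}}{2}\right).
\]
Being a supremum of affine functions, $H_{\eps}$ is convex and Borel. We claim
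that for every $\eps>0$
\begin{equation}\label{eq:squeeze}
\int H_{\eps}\,d\gamma_{n}\le\frac{\int g_{\eps}-\int G}{\eps\int G}
\le\frac{e^{\eps I}-1}{\eps}.
\end{equation}

The left inequality follows by integrating
$e^{\eps H_{\eps}}\ge1+\eps H_{\eps}$ with respect to $\gamma_{n}$. For the right
one, note that for all $x,y,z$
\[
-\frac{|x-\eps z|^{2}}{2}\le\frac{|y|^{2}}{2}-\ip{x-\eps z}{y}
\qquad\text{and}\qquad
-\eps\varphi(z)\le\eps h_{f}(y)-\ip{\eps z}{y}.
\]
Adding these, we see that $g_{\eps}$ and $h(y)=|y|^{2}/2+\eps h_{f}(y)$ satisfy
\eqref{eq:hyp}. Lemma \ref{lem:key} gives
$\int g_{\eps}\le A^{n}e^{n/2+\eps I}=e^{\eps I}\int G$, which proves the claim.

Now let $\eps$ decrease to $0$. The functions $H_{\eps}$ increase, and their
limit is $\sup_{\eps>0}H_{\eps}=h_{f}$, as one sees by exchanging the suprema
over $\eps$ and $z$. For $\eps\le1$ they lie above $H_{1}$, and hence above a
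fixed affine function. By monotone convergence the left side of
\eqref{eq:squeeze} tends to $I$. The right side also tends to $I$, whether $I$
is finite or not. So the middle term tends to $I$, and
$\mst(f)=\frac{2}{n}I=\ms(f)$.
\end{proof}

\begin{rem*}
The proof uses neither the convexity nor the semi-continuity of $\varphi$. Thus
the theorem and the estimate \eqref{eq:squeeze} hold for every function
$f:\R^{n}\to[0,\infty)$ that is not identically zero.
\end{rem*}

\section{The Urysohn inequality}\label{sec:urysohn}

Applied to $f$ itself, the same lemma gives the second main inequality of
\cite{R1}, this time without the functional Santal\'o inequality. The equality
cases, which we do not discuss, are determined in \cite{R1}.

\begin{prop}
If $f$ is log-concave on $\R^{n}$, then
\[
\ms(f)\ge1+\frac{2}{n}\log\frac{\int f}{\int G}.
\]
\end{prop}

\begin{proof}
The functions $f$ and $h_{f}$ satisfy \eqref{eq:hyp} by the definition of
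$h_{f}$. Hence
\[
\int f\le A^{n}e^{\frac{n}{2}\ms(f)}=e^{\frac{n}{2}(\ms(f)-1)}\int G,
\]
and it remains to take logarithms.
\end{proof}

\end{document}
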